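\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\title[Triangular matrix rings and a common quotient]
{Derived equivalences of triangular matrix rings\\ through a common
quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gL}{\Lambda}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\gG}{\Gamma}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

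\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Two rings $R$, $S$ and a bimodule $_RM_S$ determine a triangular matrix
ring. Ladkani showed that, under homological conditions on $M_S$, a
tilting $S$-module yields a derived equivalence between this ring and a
second one, in which $R$ has moved to the opposite corner. We give a
short proof of his theorem. The two rings are corners of one ring of
$3 \times 3$ matrices, and both derived categories are the quotient of
its derived category by the subcategory generated by the first row. The
proof needs no tilting complex, no Morita theorem for derived
categories and no enhancement.
\end{abstract}

\maketitle

\section{Introduction}

Derived equivalences between triangular matrix rings can often be
obtained by exchanging the two diagonal entries. A general result of
this kind, valid for arbitrary rings, is due to
Ladkani~\cite[Theorem~4.5]{Ladkani11}. The aim of this note is to give
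it a simpler proof.

Rings have a unit and modules are right modules. For a ring $A$, we
write $\cD(A)$ for the derived category of all $A$-modules, $\cD^b(A)$
for the full subcategory of complexes with bounded cohomology, and
$\per A$ for that of the perfect complexes. As in~\cite{Ladkani11}, a
module $T_A$ is \emph{tilting} if $\Ext^n_A(T,T)=0$ for $n>0$ and the
thick subcategory generated by $T$ is $\per A$. Rings $A$ and $B$ are
\emph{derived equivalent} if there is a triangle equivalence $\cD^b(A)
\simeq \cD^b(B)$.

\begin{thm*}[Ladkani]
Consider rings $R$ and $S$, a bimodule $_RM_S$ and a tilting module
$T_S$. If $M_S$ is perfect and $\Ext^n_S(M,T)$ vanishes for every
$n>0$, then
\[
\gL = \begin{pmatrix} R & M \\ 0 & S \end{pmatrix}
\quad \text{is derived equivalent to} \quad
\tL = \begin{pmatrix} \End_S(T) & \Hom_S(M,T) \\ 0 & R \end{pmatrix}.
\]
\end{thm*}

The original proof glues a complex over $\gL$ from $R$ and $T[1]$. It
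computes the four blocks of the graded endomorphism ring of this
complex, identifies the bimodule structure on the off-diagonal block,
checks that the complex is perfect and generates, and then applies
Rickard's theorem~\cite{Rickard89}. Maycock~\cite{Maycock11} follows the
same plan for dg algebras, using Keller's theorem~\cite{Keller94}, and
Li~\cite{Li18} glues tilting complexes over finite dimensional algebras
along recollements. Jasso~\cite{Jasso24} gave a proof free of
computations, which extends to ring spectra. It rests on lax limits of
presentable stable $\infty$-categories, on the Eilenberg--Watts and
recognition theorems in that setting, and on the equivalence between
$\cD(\End_S(T))$ and $\cD(S)$.

Our proof uses only derived tensor and Hom functors and Verdier
quotients. We place $\tL$ and $\gL$ in the upper left and lower right
corners of the ring
\begin{equation} \label{e:Gamma}
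\gG = \begin{pmatrix}
\End_S(T) & \Hom_S(M,T) & T \\ 0 & R & M \\ 0 & 0 & S
\end{pmatrix}.
\end{equation}
Dividing $\cD(\gG)$ by the complexes induced from the first diagonal
entry leaves $\cD(\gL)$. Dividing it by the complexes coinduced from
the last diagonal entry leaves $\cD(\tL)$. But \emph{the first row of
$\gG$ is the $T$-dual of its last column}, and for this reason the two
subcategories are the same.

Section~\ref{sec:quot} proves two standard lemmas on quotients. They go
back to Verdier's localization theory (see~\cite{Krause10}) and to the
recollements that Cline, Parshall and Scott~\cite{CPS88} attach to
idempotents. Comparing the two orthogonals of a subcategory through the
quotient is the mechanism behind the mutations of Bondal and
Kapranov~\cite{BK90}. What is new here, to my knowledge, is its
application to the ring $\gG$, which occupies Section~\ref{sec:alg}.
There we also recover Ladkani's tilting complex and his two
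corollaries. Section~\ref{sec:remarks} relates $\gG$ to repetitive
algebras and comments on the hypotheses.

\section{The quotient construction}
\label{sec:quot}

\subsection{Conventions}
We write $\im v$ for the essential image of a functor $v$, and $\Loc(G)$
for the smallest strictly full triangulated subcategory that contains an
object $G$ and is closed under coproducts. Such a subcategory is closed
under direct summands, by the Eilenberg swindle. We use the following
basic facts on derived categories, see~\cite{Keller94,Spaltenstein88}.

Products and coproducts in $\cD(A)$ are formed termwise and commute with
cohomology, and $\cD(A) = \Loc(A)$. A bimodule $_AX_B$ defines a functor
$- \lten_A X : \cD(A) \to \cD(B)$ with right adjoint $\RHom_B(X,-)$, and
\[
H^n \RHom_B(X,Y) = \Hom_{\cD(B)}(X,Y[n]).
\]
The left adjoint preserves coproducts. By the last formula, so does the
right adjoint when $X_B$ is perfect.

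\subsection{Kernels as quotients}

\begin{lem} \label{l:quot}
Let $u : \cD \to \cE$ and $v : \cE \to \cD$ be triangle functors, with
$v$ fully faithful and either left or right adjoint to $u$. Then the
natural functor $\ker u \to \cD / \im v$ is an equivalence.
\end{lem}
\begin{proof}
By duality we may take $v$ to be left adjoint. As $v$ is fully faithful,
$u$ inverts the counit $vuZ \to Z$. The cone of the counit therefore
lies in $\ker u$, and it is isomorphic to $Z$ in $\cD/\im v$. Thus the
functor is essentially surjective.

For $K \in \ker u$ we have $\Hom(vX,K) = \Hom(X,uK) = 0$ for all $X$, so
$\Hom(-,K)$ takes each morphism with cone in $\im v$ to a bijection.
Hence every fraction $Z \leftarrow Z' \to K$ is represented by a unique
morphism $Z \to K$ of $\cD$, and the functor is fully faithful.
\end{proof}

Let $e$ be an idempotent of a ring $\gG$. The exact functor
\[
u_e : \cD(\gG) \to \cD(e \gG e), \qquad
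Z \mapsto Ze = \Hom_{\gG}(e\gG, Z) = Z \otimes_{\gG} \gG e
\]
has the left and right adjoints
\[
\lambda_e = - \lten_{e \gG e} e\gG, \qquad
\rho_e = \RHom_{e \gG e}(\gG e, -).
\]
Both are fully faithful, because the unit $X \to u_e \lambda_e X$ and
the counit $u_e \rho_e X \to X$ are the canonical isomorphisms $X \simeq
X \lten_{e\gG e} e\gG e$ and $\RHom_{e\gG e}(e \gG e, X) \simeq X$.

\begin{lem} \label{l:corner}
Put $f = 1-e$ and assume that $f \gG e = 0$ or $e \gG f = 0$. Then
restriction of scalars along the ring homomorphism $\gG \to f \gG f$,
$\gamma \mapsto f \gamma f$, induces triangle equivalences
\[
\cD(f \gG f) \simeq \cD(\gG)/\im \lambda_e
\qquad \text{and} \qquad
\cD(f \gG f) \simeq \cD(\gG)/\im \rho_e .
\]
\end{lem}
\begin{proof}
Let $Z = Ze \oplus Zf$ be a complex of $\gG$-modules, and let $\gG$ act
on $Zf$ through $f \gG f$. The inclusion $Zf \to Z$ is $\gG$-linear if
$f \gG e = 0$, and the projection $Z \to Zf$ is $\gG$-linear if $e \gG f
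= 0$. Either map is a quasi-isomorphism when $Ze$ is acyclic. So
restriction of scalars is an equivalence $\cD(f \gG f) \to \ker u_e$,
with quasi-inverse $Z \mapsto Zf$. Now apply Lemma~\ref{l:quot}.
\end{proof}

\section{Application to triangular matrix rings}
\label{sec:alg}

\subsection{The main theorem}
Let $R$, $S$, $M$, $T$ be as in the introduction, and put $E =
\End_S(T)$ and $N = \Hom_S(M,T)$. Evaluation $N \otimes_R M \to T$ is a
map of $E$-$S$-bimodules, so matrix multiplication
makes~\eqref{e:Gamma} a ring. Denote its diagonal idempotents by $e_1,
e_2, e_3$ and its first row by $P = e_1 \gG$.

\begin{thm} \label{t:main}
Suppose that $T_S$ is tilting, $M_S \in \per S$ and $\Ext^n_S(M,T) = 0$
for $n>0$. Then there are triangle equivalences
\[
\cD(\gL) \simeq \cD(\gG)/\Loc(P) \simeq \cD(\tL),
\]
and their composite restricts to $\cD^b(\gL) \simeq \cD^b(\tL)$.
\end{thm}
\begin{proof}
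We have $(1-e_1)\gG e_1 = 0$ and $e_3 \gG (1-e_3) = 0$, and the corner
rings of $1-e_1$ and $1-e_3$ are $\gL$ and $\tL$. By
Lemma~\ref{l:corner},
\[
\cD(\gL) \simeq \cD(\gG)/\im \lambda
\qquad \text{and} \qquad
\cD(\tL) \simeq \cD(\gG)/\im \rho
\]
for the fully faithful functors
\[
\lambda = - \lten_E P : \cD(E) \to \cD(\gG), \qquad
\rho = \RHom_S(\gG e_3, -) : \cD(S) \to \cD(\gG).
\]

Clearly $\lambda E = P$. Also $\rho T \simeq P$. Indeed, as an
$S$-module the last column is $\gG e_3 = T \oplus M \oplus S$, so
$\Ext^n_S(\gG e_3,T) = 0$ for $n>0$, and multiplication in $\gG$ gives
an isomorphism of $\gG$-modules
\begin{equation} \label{e:key}
P = E \oplus N \oplus T \xrightarrow{\ \sim\ }
\Hom_S(T \oplus M \oplus S,\, T), \qquad p \mapsto (c \mapsto pc).
\end{equation}

Both functors preserve coproducts, $\rho$ because $T \oplus M \oplus S$
is perfect. A fully faithful triangle functor $v$ that preserves
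coproducts maps $\Loc(G)$ onto $\Loc(vG)$, up to isomorphism. Now
$\cD(E) = \Loc(E)$, and $\cD(S) = \Loc(T)$ since $S$ lies in the thick
subcategory generated by $T$. Therefore
\[
\im \lambda = \Loc(P) = \im \rho,
\]
which proves the first assertion.

Finally, a complex $Z$ has bounded cohomology if and only if the
canonical map $\bigoplus_{n \in \bZ} Z[n] \to \prod_{n \in \bZ} Z[n]$ is
invertible, since on cohomology in any degree this map is the inclusion
$\bigoplus_n H^n Z \to \prod_n H^n Z$. Any triangle equivalence
$\cD(\gL) \simeq \cD(\tL)$ preserves and reflects this condition, so it
restricts to the bounded derived categories.
\end{proof}

\begin{rem}
Ladkani's tilting complex can be read off from the proof. Write
$\gG$-modules as rows, so that $\tL = (E,N,0) \oplus (0,R,0)$. The
second summand is already a $\gL$-module. The first is $P/(0,0,T)$,
which becomes $(0,0,T)[1]$ once $P$ is killed. Hence the equivalence
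sends $\tL$ to the complex of $\gL$-modules $(0,T)[1] \oplus (R,0)$.
Since the perfect complexes are the compact
objects~\cite[\S5]{Keller94}, equivalences preserve them, and this is a
tilting complex with endomorphism ring $\tL$.
\end{rem}

\subsection{Applications}
The choices $T=S$ and $T=DS$ give Corollary~4.11 and Theorem~4.9
of~\cite{Ladkani11}.

\begin{cor}
Let $_RM_S$ be a bimodule. The ring $\gL$ is derived equivalent to
$\left(\begin{smallmatrix} S & M' \\ 0 & R \end{smallmatrix}\right)$ in
each of the following cases.
\begin{enumerate}
\item $M_S$ is perfect, $\Ext^n_S(M,S)=0$ for $n>0$, and
$M' = \Hom_S(M,S)$.
\item $S$ is an Artin algebra of finite global dimension with standard
duality $D$, the module $M_S$ is finitely generated, and $M' = DM$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $T=S$. In case (2), all finitely generated $S$-modules are
perfect, and $S$ has a finite coresolution by summands of finite sums of
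copies of the injective module $DS$. So $T = DS$ is tilting and
satisfies the hypotheses of Theorem~\ref{t:main}. Moreover, $\Hom_S(-,DS)
\simeq D$ gives $E \simeq S$ and $N \simeq DM$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\subsection{Repetitive algebras}
For finite dimensional algebras and $T = DS$, the ring
\[
\gG = \begin{pmatrix} S & DM & DS \\ 0 & R & M \\ 0 & 0 & S
\end{pmatrix}
\]
consists of three consecutive rows and columns of the repetitive algebra
of $\gL$, and~\eqref{e:key} shows that $P$ is injective as well as
projective. Ladkani~\cite[\S5.1]{Ladkani11} observed that $\gL$ and
$\tL$ have isomorphic repetitive algebras, so that Happel's
theorem~\cite[II.4.9]{Happel88} gives the derived equivalence when both
$R$ and $S$ have finite global dimension; see also Soto~\cite{Soto24}.
Our proof is a relative of that argument. It kills the single module $P$
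in the derived category of a finite piece, rather than all the
projective-injective modules of the repetitive algebra, and it requires
nothing of $R$.

\subsection{The hypotheses}
Each hypothesis has one role. The vanishing of $\Ext$ groups gives $\rho
T \simeq P$, the perfectness of $T$ and $M$ makes $\rho$ preserve
coproducts, and the generating property of $T$ gives $\cD(S) = \Loc(T)$.
The perfectness of $M$ cannot be omitted,
by~\cite[Example~5.3]{Ladkani11}. The classical tilting equivalence
$\cD(S) \simeq \cD(E)$ was not used: it is the case of
Theorem~\ref{t:main} in which $R$ is the zero ring.

\end{document}
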